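\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\End}{{\mathcal E}nd}
\newcommand{\str}{{\rm str}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}

\begin{document}

\title[Stratified bundles and isomorphisms]{Stratified bundles and isomorphisms of \'etale fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:Y\to X$ be a morphism of smooth projective varieties over an algebraically closed field of characteristic $p>0$ which induces an isomorphism of \'etale fundamental groups. It is not assumed to be surjective. We show that a stratified bundle on $Y$ comes from $X$ as soon as the quotient of its monodromy group by the radical does. If $\pi_1$ involves only finitely many simple groups of Lie type in characteristic $p$, then $f$ induces an isomorphism of stratified fundamental groups. For an arbitrary stratified bundle, all the underlying bundles come from $X$, and so do the Frobenius isomorphisms outside a set of indices of density zero. This answers in part a question of Esnault.
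\end{abstract}

\maketitle

\section{Introduction}

Let $f:Y\to X$ be a morphism of smooth connected projective varieties over an algebraically closed field $k$, and assume that
\begin{equation}\label{hyp}
f_*:\pi_1(Y)\to \pi_1(X)\quad\text{is an isomorphism,}
\end{equation}
where $\pi_1$ denotes the \'etale fundamental group. Over the complex numbers, Grothendieck \cite{Gr} proved that $f^*$ is then an equivalence on bundles with a flat connection. In characteristic $p>0$, Esnault \cite[Question~3.2]{Es} asked whether the same holds for stratified bundles, that is, whether $f$ induces an isomorphism of their Tannaka group schemes $\pi^{\str}$.

If $X$ is a point, this is Gieseker's conjecture \cite{Gi}, proved by Esnault and Mehta \cite{EM}. Esnault and Sun \cite{ES} proved the rest of that conjecture, which concerns fundamental groups whose commutator subgroup is pro-$p$. Morphisms which are trivial on $\pi_1$ are treated in \cite{ESr} and \cite{Su}, and objects of rank $1$ in \cite{Ki}. The answer to Esnault's question is positive if $f$ is \emph{surjective}: this is due to Biswas, Kumar and Parameswaran \cite{BKP} for finite generically \'etale $f$, to Sun and Zhang \cite{SZ} in general, and to Langer \cite{La}, who allows $Y$ to be normal. For arbitrary $f$, Sun and Zhang show that $f^*$ is fully faithful.

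In this note we study the essential image of $f^*$ for arbitrary $f$, for instance for a closed embedding. Say that an object on $Y$ \emph{comes from $X$} if it is isomorphic to a pullback. Under \eqref{hyp} we prove the following (see Theorem~\ref{main}).
\begin{itemize}
\item[(i)] The stratified bundles which come from $X$ are closed under subquotients and extensions.
\item[(ii)] A stratified bundle with monodromy group $G$ comes from $X$ as soon as the representations of $G$ modulo its radical do. In particular it comes from $X$ if $G^0$ is solvable.
\item[(iii)] The map $\pi^{\str}(Y)\to\pi^{\str}(X)$ is an isomorphism if only finitely many simple groups of Lie type in characteristic $p$ are composition factors of finite quotients of $\pi_1(X)$.
\item[(iv)] For every stratified bundle $(E_n,\sigma_n)_{n\in\N}$ on $Y$, all the $E_n$ come from $X$, in such a way that the $\sigma_n$ do as well for $n$ outside a set of density zero.
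\end{itemize}
The hypothesis of (iii) holds if $\pi_1(X)$ has an open prosolvable subgroup, so it covers all the groups occurring in Gieseker's conjecture. We do not settle Esnault's question in full. By (i) and (ii) it reduces, after finite \'etale covers, to stratified bundles with simple adjoint monodromy. For those, what we lack is the finiteness of the exceptional set in (iv). We prove this finiteness in two further cases (Theorem~\ref{cases}).

As in \cite{Su}, \cite{BKP}, \cite{SZ} and \cite{La}, we follow \cite{EM} in applying a theorem of Hrushovski to the Zariski closure of the $E_n$, taken in Sun's representation space. Hrushovski's theorem produces Frobenius periodic bundles on reductions of $Y$ over finite fields, where \eqref{hyp} is not available. In Section~2 we lift them back to $k$, so that \eqref{hyp} never has to be specialized. Section~3 deals with a second difficulty: when $f$ is not surjective, the semistability of $f^*E$ does not imply that of $E$. We control the Frobenius pullbacks of the bundles constructed on $X$ by carrying auxiliary stratified bundles on $X$ through the construction. This gives (i), (ii) and (iii). Section~4 contains the proof of (iv).

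\section{Stratified bundles and periodic points}

From now on $k$ is algebraically closed of characteristic $p>0$, and $F$ denotes the absolute Frobenius of any scheme. Points of $k$-schemes are $k$-points unless stated otherwise. Let $Z$ be a smooth connected projective $k$-variety with a base point $z$ and an ample line bundle.

A \emph{stratified bundle} on $Z$ is a sequence $\E=(E_n,\sigma_n)_{n\in\N}$ of vector bundles and isomorphisms $\sigma_n:F^*E_{n+1}\to E_n$ (see \cite[Theorem~1.3]{Gi}). With the fiber functor $\E\mapsto z^*E_0$ they form a neutral Tannaka category, with group scheme $\pi^{\str}(Z)$. The \emph{monodromy group} of $\E$ is the image of $\pi^{\str}(Z)$ in $GL(z^*E_0)$. The algebraic quotients of $\pi^{\str}(Z)$ are smooth, and its finite quotients are those of $\pi_1(Z)$ \cite{dS}.

\begin{defn}
A vector bundle $E$ on $Z$ is \emph{admissible} if its Chern classes are numerically trivial, it is Gieseker semistable, and its Jordan--H\"older factors are locally free at $z$. A \emph{frame} of $E$ is a basis of $z^*E$.
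\end{defn}

Numerically trivial line bundles are admissible, and so are extensions of admissible bundles. For a stratified bundle $\E$ and $n$ large, $E_n$ is a successive extension of $\mu$-stable bundles with numerically trivial Chern classes \cite[Section~2]{EM}, hence is admissible. If $\E$ is irreducible, then $E_n$ is $\mu$-stable for $n$ large.

The cokernel of an endomorphism of an admissible bundle is locally free at $z$. So an endomorphism which vanishes at $z$ is zero, and a framed admissible bundle has no non-trivial automorphism.

\begin{lem}\label{adm}
A bundle $E$ with numerically trivial Chern classes is admissible in each of the following cases:
\begin{itemize}
\item[(1)] $E$ is a subbundle of an admissible bundle;
\item[(2)] $\End(E)$ is admissible;
\item[(3)] $u^*E$ is admissible for a connected finite \'etale cover $u:Z'\to Z$, with the induced polarization and a base point above $z$.
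\end{itemize}
In particular, \'etale trivializable bundles are admissible.
\end{lem}

\begin{proof}
Let $T$ be the identity functor, the functor $-\otimes E^\vee$, or $u^*$, respectively. It is exact, and by Riemann--Roch it multiplies Hilbert polynomials by a positive constant. The sheaf $T(E)$ is contained in an admissible bundle $A$ with the same reduced Hilbert polynomial. Hence $E$ is semistable. If $C$ is a Jordan--H\"older factor of $E$, then $T(C)$ is a subquotient of $A$ in the abelian category of semistable sheaves with this reduced Hilbert polynomial. So $T(C)$ is a successive extension of Jordan--H\"older factors of $A$, and is locally free at the base point. Then $C$ is locally free at $z$.
\end{proof}

We use Sun's representation space in the form given in \cite[Section~1]{La}.

\begin{thm}[Sun, {\cite[Theorem~2.3]{Su}}]\label{sun}
Let $Z_S\to S$ be a smooth projective model of $Z$, with section and polarization, over an affine variety $S$ over a finite field. Admissibility is an open condition in families of vector bundles on the fibers. The functor of framed families of admissible bundles of rank $r$ is represented by an $S$-scheme of finite type.
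\end{thm}

We write $R_Z$ for its fiber over $\Spec k$, the rank being understood. If $T$ is an $S$-scheme, the absolute Frobenius of $Z_T$ pulls back a framed family to a framed family. This defines an $S$-morphism $\Phi$ into the representation space, on the open subscheme where the pullback is admissible. The absolute Frobenius of a ring $\Lambda/I^{[p]}$ factors through $\Lambda/I$. Therefore
\begin{equation}\label{contract}
x\equiv x' \bmod I\quad\Longrightarrow\quad \Phi(x)\equiv\Phi(x') \bmod I^{[p]}
\end{equation}
for points $x,x'$ of the domain of $\Phi$ with values in an $\sO(S)$-algebra $\Lambda$. The group $GL_r$ acts by changing the frame, and $\Phi(hx)=h^{(p)}\Phi(x)$, where $h^{(p)}$ is obtained by raising the entries of $h$ to the $p$-th power.

Throughout, ``$\Phi^j$ is defined at $x$'' means that each of the $j$ successive applications of $\Phi$ is defined. A point $x$ is \emph{periodic} if $\Phi^b(x)=x$ for some $b\ge 1$. Bundles $E$ with an isomorphism $F^{b*}E\cong E$ correspond to \'etale local systems over $\F_{p^b}$ (\cite[Proposition~4.1.1]{Ka}, \cite{LS}), and frames compatible with the isomorphism correspond to bases of the stalk at $z$. Thus
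\begin{equation}\label{per}
\{\text{periodic points of }R_Z\}={\rm Hom}\bigl(\pi_1(Z),GL_r(\bar\F_p)\bigr),
\end{equation}
where the homomorphisms have open kernel. This is compatible with pullback along pointed morphisms. Moreover, as $Z$ is proper, the functor from $k$-representations of finite quotients of $\pi_1(Z)$ to vector bundles is an exact, fully faithful tensor functor. Its essential image consists of the \'etale trivializable bundles.

In the rest of this section, $P$ is an open subscheme of a finite product of representation spaces, possibly of different varieties and ranks. It carries the partially defined self-map $\Phi$, whose domain is the set of points of $P$ at which $\Phi$ is defined and takes its value in $P$. We recall Hrushovski's theorem.

\begin{thm}[Hrushovski \cite{H}; see also \cite{Va}]\label{hru}
Let $W$ be a geometrically irreducible variety over $\F_q$, with $q$-Frobenius ${\rm Fr}$. Let $\Gamma\subset (W\times W)_{\bar\F_q}$ be an irreducible locally closed subvariety whose two projections are dominant. Then $\Gamma$ contains a point $(w,{\rm Fr}^m(w))$ for some $m\ge1$.
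\end{thm}

The next statement holds over $k$ itself. The lifting in its proof is the familiar construction of Teichm\"uller representatives, and corresponds to Grothendieck's lifting of \'etale covers.

\begin{thm}\label{dense}
Let $C\subset P$ be an irreducible closed subvariety and let $a\ge1$. Assume that $\Phi^a$ is defined on a non-empty open subset of $C$ and maps it onto a dense subset of $C$. Then every non-empty open $W\subset C$ contains a periodic point $w$ with $\Phi^{aj}(w)\in W$ for all $j\geq0$.
\end{thm}

\begin{proof}
We may assume that $W$ is smooth and that $\Phi^a$ is defined on $W$. Spread everything out over the spectrum $S$ of a smooth finitely generated $\F_p$-subalgebra of $k$. We obtain $W_S\subset C_S\subset P_S$, with $W_S$ smooth over $S$ with geometrically irreducible fibers, and a dominant $S$-morphism $\Phi^a:W_S\to C_S$. Let $\F_q$ be the algebraic closure of $\F_p$ in $\sO(S)$. Then $S$ and $W_S$ are geometrically irreducible over $\F_q$.

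Apply Theorem~\ref{hru} to the graph of $\Phi^a$ on $W_S\cap\Phi^{-a}(W_S)$. We get $w_0\in W_S(\bar\F_q)$ with $\Phi^a(w_0)={\rm Fr}^m(w_0)$. As $\Phi^a$ commutes with ${\rm Fr}$, we have $\Phi^{aj}(w_0)={\rm Fr}^{mj}(w_0)\in W_S(\bar\F_q)$ for all $j$. Hence $\Phi^{ac}(w_0)=w_0$ for some $c\ge1$.

Let $(\Lambda,\mathfrak m)$ be the complete local ring of $S_{\bar\F_q}$ at the image of $w_0$. Let $\Omega$ be the set of $S$-morphisms $\Spec\Lambda\to W_S$ which lift $w_0$. Since $W_S$ is smooth over $S$, the set $\Omega$ is non-empty, and it is $\mathfrak m$-adically complete. Since $\Lambda$ is local, $\Phi^{ac}$ is defined on $\Omega$ and maps it to itself. By \eqref{contract}, it takes points congruent modulo $\mathfrak m^i$ to points congruent modulo $\mathfrak m^{pi}$. So it has a fixed point in $\Omega$.

The conditions $\Phi^{aj}(w)\in W_S$ for $0\le j\le c$ and $\Phi^{ac}(w)=w$ define a locally closed subscheme of $W_S$. We have found a $\Lambda$-point of it. As $\sO(S)\to\Lambda$ is injective and $\Lambda$ is a domain, this subscheme meets the generic fiber over $S$. Hence it has a point over $\Spec k\to S$.
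\end{proof}

Call a closed subset $N\subset P$ \emph{recurrent} if $\Phi$ maps the part of $N$ on which it is defined onto a dense subset of $N$. Each irreducible component of $N$ is then the closure of the image of some component. As there are finitely many components, $\Phi$ is defined at their generic points and permutes them.

\begin{cor}\label{cordense}
Let $N$ be recurrent and let $V\subset N$ be dense and open. The periodic points whose whole orbit lies in $V$ are dense in $N$.
\end{cor}

\begin{proof}
Let $C$ be a component of $N$, and choose $a\geq1$ such that $\Phi^a$ fixes its generic point. The $w\in C$ with $w,\Phi(w),\dots,\Phi^a(w)\in V$ form a non-empty open subset. Apply Theorem~\ref{dense} to its non-empty open subsets.
\end{proof}

Consider now finitely many stratified bundles, possibly on different varieties. Let $R$ be the product of the corresponding representation spaces, and let $\sG$ be the product of the general linear groups acting on the frames. Since $k$ is perfect, a frame of $E_0$ determines frames of all the $E_n$ compatible with the $\sigma_n$. So for $n\ge n_0$ the $n$-th terms define points $y_n\in R$ with
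$$\Phi(y_{n+1})=y_n,\qquad \Phi(\sG y_{n+1})=\sG y_n.$$
As $R$ is noetherian, we may increase $n_0$ so that
\begin{equation}\label{limit}
N=\overline{\textstyle\bigcup_{n\ge m}\sG y_n}
\end{equation}
does not depend on $m\ge n_0$. We call $N$ the \emph{limit set}. It is $\sG$-stable and recurrent. Every dense open $\sG$-stable subset of $N$ contains $y_n$ for infinitely many $n$.

\section{Extensions and solvable monodromy}

We fix $f:Y\to X$ satisfying \eqref{hyp}, with compatible base points and arbitrary polarizations. The first goal of this section is the following theorem.

\begin{thm}\label{closure}
The functor $f^*$ on stratified bundles is fully faithful. Let $\A,\A'$ be stratified bundles on $X$. A stratified bundle $\E$ on $Y$ comes from $X$ in each of the following cases:
\begin{itemize}
\item[(a)] $\E$ is a subobject of $f^*\A$;
\item[(b)] there is an exact sequence $0\to f^*\A\to\E\to f^*\A'\to0$;
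\item[(c)] $\End(\E)\cong f^*\A$.
\end{itemize}
\end{thm}

Let $Q$ be a finite product, possibly empty, of representation spaces of $X$. Let $P\subset R_X$ be the open subscheme of bundles whose pullback to $Y$ is admissible. We have a $\sG$-equivariant morphism
$$g=f^*\times{\rm id}:P\times Q\to R_Y\times Q,$$
and $g\circ\Phi=\Phi\circ g$ on the domain of $\Phi$ in $P\times Q$. The periodic points of $R_X$ lie in $P$ by Lemma~\ref{adm}. By \eqref{hyp} and \eqref{per}, $g$ is a bijection on periodic points.

Let $N\subset R_Y\times Q$ be closed, $\sG$-stable and recurrent. Define
$$M\subset P\times Q$$
to be the closure of the set of periodic points which $g$ maps into $N$. This set is permuted by $\Phi$ and is stable under $\sG(\bar\F_p)$. Hence $M$ is recurrent and $\sG$-stable, and $g(M)\subset N$. We write $M_y$ for the fiber of $M$ over $y\in N$.

\begin{prop}\label{lift}
Let $\Sigma\subset M$ be a $\sG$-stable constructible subset which contains all the periodic points lying over some dense open subset $N^\circ\subset N$. Then there is a dense open $\sG$-stable subset $U\subset N$ such that, for all $y\in U$, the fiber $M_y$ is finite, non-empty and contained in $\Sigma$.
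\end{prop}

\begin{proof}
We first show that $g$ is quasi-finite on a dense open subset of $M$. As $\Phi$ permutes the generic points of $M$, it maps each component dominantly to one of the same dimension. So it is defined and quasi-finite on a dense open subset $V\subset M$. Let $x$ be a point of period $b$ whose orbit lies in $V$, and put $T=M_{g(x)}$. Near $x$, the map $\Phi^b$ is defined and quasi-finite on $M$, and it maps $T$ into $T$.

Assume that $e=\dim_xT$ is positive. Then $\Phi^b$ maps each $e$-dimensional component of $T$ through $x$ dominantly to such a component. One of these components is therefore mapped dominantly to itself by a power of $\Phi^b$. By Theorem~\ref{dense} it contains infinitely many periodic points. This is impossible, since $g$ is injective on periodic points. So $x$ is isolated in its fiber. Such points $x$ are dense in $M$ by Corollary~\ref{cordense}, and the quasi-finite locus is open. This proves the assertion.

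Next, let $C$ be a component of $M$. We claim that there is a nowhere dense closed subset of $N$ outside which the fibers of $C$ are finite and contained in $\Sigma$. This is clear if $g(C)$ is nowhere dense. Otherwise $C$ dominates a component of $N$, and the periodic points over $N^\circ$ are dense in $C$. Then $\Sigma$ contains a dense open subset $C^\circ\subset C$, and we may assume that $g$ is quasi-finite on $C^\circ$. Since
$$\dim (C\setminus C^\circ)<\dim C=\dim \overline{g(C)},$$
the closure of $g(C\setminus C^\circ)$ is nowhere dense. This proves the claim.

Finally, $g(M)$ is constructible and contains all periodic points of $N$. By Corollary~\ref{cordense} it contains a dense open subset of $N$. Hence the largest open subset $U\subset N$ over which the fibers have the three required properties is dense. It is $\sG$-stable because $M$ and $\Sigma$ are.
\end{proof}

Now let $\E$ be a stratified bundle on $Y$. Let $N\subset R_Y\times Q$ be the limit set of $\E$ together with finitely many stratified bundles on $X$, and let $y_n\in N$, $n\ge n_0$, be as in \eqref{limit}.

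\begin{lem}\label{criterion}
Let $n_1\ge n_0$. Assume that for infinitely many $n\ge n_1$ the following holds: the set $M_{y_n}$ is finite and non-empty, and if $E'$ is the first component of one of its points, then $F^{j*}E'$ is admissible for $0\le j\le n-n_1$. Then $\E$ comes from $X$.
\end{lem}

\begin{proof}
Let $I$ be the set of these $n$. For $n\in I$, $x\in M_{y_n}$ with first component $E'$, and $j\le n-n_1$, both $F^{j*}E'$ and $f^*F^{j*}E'\cong E_{n-j}$ are admissible. So $\Phi^j$ is defined at $x$, and $\Phi^j(x)\in M_{y_{n-j}}$ because $M$ is recurrent. The sets $M_{y_n}$, $n\in I$, thus form an inverse system of finite non-empty sets, whose limit is non-empty.

Choose an element of the limit, and fill in the indices outside $I$ by Frobenius pullback. We obtain a stratified bundle $(E'_n,\sigma'_n)$ on $X$ with compatible frames, and framed isomorphisms $f^*E'_n\cong E_n$ for $n\ge n_1$. They take $f^*\sigma'_n$ to $\sigma_n$, since framed admissible bundles have no non-trivial automorphisms. Frobenius pullback extends them to $n<n_1$.
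\end{proof}

\begin{proof}[Proof of Theorem~\ref{closure}]
Full faithfulness is \cite[Theorem~I]{SZ}; we include the short argument. Using internal Homs, it suffices to show that
$$\varprojlim_n H^0(X,A_n)\to\varprojlim_n H^0(Y,f^*A_n)$$
is bijective for every $\A=(A_n)$ on $X$. The points $A$ of the limit set of $\A$ for which $H^0(X,A)\to H^0(Y,f^*A)$ is bijective form a $\sG$-stable constructible subset. It contains the periodic points by \eqref{hyp}, so its interior is dense by Corollary~\ref{cordense}. Therefore it contains $A_n$ for infinitely many $n$, which is enough.

We treat (a), (b) and (c) together. For vector bundles $E,A,A'$ on one variety, let $\sR(E,A,A')$ be the respective statement:
\begin{itemize}
\item[(a)] $E$ is isomorphic to a subbundle of $A$;
\item[(b)] there is an exact sequence $0\to A\to E\to A'\to0$;
\item[(c)] $\End(E)\cong A$.
\end{itemize}
It is preserved by Frobenius pullback. It is constructible in families by Chevalley's theorem, since homomorphisms between two families of bundles are parametrized by a scheme of finite type over the base.

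Let $N$ be the limit set of $(\E,\A,\A')$. The statement $\sR(E,f^*A,f^*A')$ holds on all the orbits $\sG y_n$, hence on a dense open subset $N^\circ\subset N$. Let $\Sigma\subset M$ be the set of $(E',A,A')$ for which $\sR(E',A,A')$ holds on $X$. At a periodic point of $M$ over $N^\circ$, the three bundles are \'etale trivializable, and $\sR$ holds for their pullbacks to $Y$. So the same statement holds for the associated representations of $\pi_1(Y)=\pi_1(X)$, and therefore $\sR$ holds on $X$. Thus $\Sigma$ satisfies the hypothesis of Proposition~\ref{lift}.

Let $U$ be as in that proposition. It contains $y_n$ for infinitely many $n$. For such an $n$ and $(E',A_n,A'_n)\in M_{y_n}$ we have $\sR(E',A_n,A'_n)$, hence
$$\sR(F^{j*}E',A_{n-j},A'_{n-j})\quad\text{for }0\le j\le n-n_0.$$
The bundles $A_{n-j}$ and $A'_{n-j}$ are admissible, and $F^{j*}E'$ has numerically trivial Chern classes. So $F^{j*}E'$ is admissible, by Lemma~\ref{adm} in cases (a) and (c), and as an extension of admissible bundles in case (b). We conclude by Lemma~\ref{criterion}.
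\end{proof}

By duality, quotients of $f^*\A$ come from $X$ as well. By \cite[Proposition~2.21]{DM}, the homomorphism $\pi^{\str}(Y)\to\pi^{\str}(X)$ is faithfully flat.

\begin{thm}\label{solv}
Let $G$ be an algebraic quotient of $\pi^{\str}(Y)$, and let $H\subset G$ be a closed normal subgroup scheme such that $H^0_{\rm red}$ is solvable. If all representations of $G/H$ come from $X$, then all representations of $G$ do.
\end{thm}

\begin{proof}
We first reduce to the case where $G$ is connected. The group $G/G^0$ is a finite quotient of $\pi_1(Y)=\pi_1(X)$. It defines Galois covers $v:X'\to X$ and $u:Y'=Y\times_XX'\to Y$, and the morphism $f':Y'\to X'$ again satisfies \eqref{hyp}. By Galois descent, $\pi^{\str}(Y')$ is the kernel of $\pi^{\str}(Y)\to G/G^0$, so its image in $G$ is $G^0$. Every representation of $G^0/(H\cap G^0)$ is a subquotient of the restriction of a representation of $G/H$, hence comes from $X'$. If the theorem holds for $G^0$ and $f'$, then for a representation $\E$ of $G$ we can write $u^*\E\cong f'^*\A$. Then
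$$\E\subset u_*u^*\E\cong f^*v_*\A,$$
and $\E$ comes from $X$ by Theorem~\ref{closure}(a).

So let $G$ be connected. By Theorem~\ref{closure}(b), it suffices to treat an irreducible representation $V$, corresponding to $\E$. We claim that $H(k)$ acts on $V$ by scalars. This holds for $H^0_{\rm red}$, which lies in the radical of $G$. The image of $H(k)$ in $PGL(V)$ is thus finite. It is normalized by the connected group $G$, hence centralized by it. For $h\in H(k)$, the commutator map $\gamma\mapsto[\gamma,h]$ then sends $G$ to the finite group of scalars of determinant $1$, so it is trivial. The claim follows from Schur's lemma.

Consequently the image of $H$ in $GL({\rm End}\,V)$ is infinitesimal, and $H$ acts trivially on the $j$-th Frobenius twist of ${\rm End}\,V$ for some $j$. The Frobenius twist of an object is the image of its symmetric $p$-tensors in its $p$-th symmetric power. On stratified bundles it is therefore given by $F^*$, which shifts the indices by one. So a shift of $\End(\E)$ comes from $X$, and then so does $\End(\E)$. By Theorem~\ref{closure}(c), $\E$ comes from $X$.
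\end{proof}

\begin{cor}\label{kernel}
The image of the kernel of $\pi^{\str}(Y)\to\pi^{\str}(X)$ in any algebraic quotient $G$ of $\pi^{\str}(Y)$ is smooth, connected and equal to its derived group.
\end{cor}

\begin{proof}
Let $H$ be this image, and let $H'$ be the derived group of $H^0_{\rm red}$. It is normal in $G$. By faithful flatness, $G/H$ is a quotient of $\pi^{\str}(X)$. By Theorem~\ref{solv}, so is $G/H'$. Hence $H=H'$.
\end{proof}

For the last result of this section we need the theorem of Larsen and Pink \cite[Theorem~0.2]{LP}. It says that a finite group $\Gamma\subset GL_r(\bar\F_p)$ has normal subgroups $\Gamma_3\subset\Gamma_2\subset\Gamma_1$ with the following properties: $[\Gamma:\Gamma_1]$ is bounded in terms of $r$, the group $\Gamma_1/\Gamma_2$ is a product of finite simple groups of Lie type in characteristic $p$, the group $\Gamma_2/\Gamma_3$ is abelian, and $\Gamma_3$ is a $p$-group.

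\begin{thm}\label{lie}
Assume that only finitely many simple groups of Lie type in characteristic $p$ are composition factors of finite quotients of $\pi_1(X)$. Then $\pi^{\str}(Y)\to\pi^{\str}(X)$ is an isomorphism.
\end{thm}

\begin{proof}
Fix $r$, and let $\Gamma$ be the image of a homomorphism $\pi_1(X)\to GL_r(\bar\F_p)$. For a prime $\ell\ne p$, an $\ell$-subgroup of $\Gamma$ is conjugate to a group of monomial matrices, so it is generated by at most $r+r!$ elements. Applying this to a Sylow subgroup of $\Gamma_1$, we see that at most $r+r!$ simple factors of $\Gamma_1/\Gamma_2$ have order divisible by $\ell$. These factors belong to a fixed finite list, and none of them is a $p$-group. So $[\Gamma:\Gamma_2]$ is bounded independently of the homomorphism. The commutator subgroup of $\Gamma_2$ is a $p$-group, so $\Gamma_2$ is triangularizable (compare \cite[Lemma~2.5]{ES}).

The group $\pi_1(X)$ is topologically finitely generated \cite[X, Th\'eor\`eme~2.9]{SGA1}, so it has finitely many open subgroups of bounded index. Hence there is a single connected finite \'etale cover $v:X'\to X$ such that every periodic point $E'$ of $R_X$ has the property
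\begin{itemize}
\item[$(*)$] $v^*E'$ is a successive extension of numerically trivial line bundles.
\end{itemize}
This property is constructible in families, as such filtrations are parametrized by a locally closed subscheme of a product of Quot schemes with fixed Hilbert polynomials. It is preserved by $F^*$, and it implies admissibility by Lemma~\ref{adm}(3).

Let $\E$ be a stratified bundle of rank $r$ on $Y$, with limit set $N\subset R_Y$. Apply Proposition~\ref{lift} with $\Sigma$ the set of points of $M$ satisfying $(*)$. For the infinitely many $n$ with $y_n\in U$, all Frobenius pullbacks of all points of $M_{y_n}$ are admissible. By Lemma~\ref{criterion}, $\E$ comes from $X$. Thus $f^*$ is an equivalence.
\end{proof}

\section{Arbitrary monodromy}

Let $\E$ be any stratified bundle on $Y$, of rank $r$. Let $N\subset R_Y$ be its limit set and let $M\subset P$ be as in Section~3, with no auxiliary factor $Q$. Let $U\subset N$ be the largest open subset over which the fibers of $M$ are finite, non-empty and contained in the domain of $\Phi$. This domain contains all periodic points, so by Proposition~\ref{lift} the closed $\sG$-stable subset
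$$B=N\setminus U$$
is nowhere dense. For a subset $C\subset N$, put
$$I(C)=\{\,n\ge n_0\mid y_n\in C\,\}.$$
By the \emph{density} of $I\subset\N$ we mean its upper Banach density
$$\lim_{l\to\infty}\ \max_{m\in\N}\ \frac{|I\cap[m,m+l)|}{l}.$$

\begin{thm}\label{general}
\begin{itemize}
\item[(1)] If $I(B)$ is finite, then $\E$ comes from $X$.
\item[(2)] In all cases there are bundles $E'_n$ on $X$ and isomorphisms $f^*E'_n\cong E_n$, for all $n\in\N$, such that $\sigma_n$ is the pullback of an isomorphism $F^*E'_{n+1}\to E'_n$ for all $n$ outside a set of density zero.
\end{itemize}
\end{thm}

The proof uses the following variant of a theorem of Bell, Ghioca and Tucker on noetherian spaces \cite{BGT}.

\begin{lem}\label{zero}
The set $I(B)$ has density zero.
\end{lem}

\begin{proof}
Otherwise, choose $C\subset B$ minimal among the closed $\sG$-stable subsets for which $I(C)$ has positive density. By the pigeonhole principle there is a $j\ge1$ such that
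$$I'=\{\,n\in I(C)\mid n-j\in I(C)\,\}$$
has positive density. By minimality, the orbits $\sG y_n$ with $n\in I'$ are dense in $C$. The map $\Phi^j$ sends them into $C$, so it sends $C$ into $C$ wherever it is defined. Hence $n\in I(C)$ and $n-j\ge n_0$ imply $n-j\in I(C)$. As $I(C)$ is infinite, it contains all $n\ge n_0$ in some residue class modulo $j$.

Every orbit $\sG y_n$ is then the image of an orbit in $C$ under one of ${\rm id},\Phi,\dots,\Phi^{j-1}$. So $\dim N\le\dim C$. This is impossible, because $B$ is nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
If $n>n_0$ and $y_n\in U$, then $\Phi$ is defined on $M_{y_n}$ and maps it to $M_{y_{n-1}}$. So (1) follows from Lemma~\ref{criterion}, with $n_1$ larger than all elements of $I(B)$.

For (2), let $J=I(B)\cup[0,n_0)$. On each maximal interval of $\N\setminus J$ choose points $E'_n\in M_{y_n}$ compatible with $\Phi$. For a finite interval one starts from its largest element. For an infinite one, one uses that an inverse limit of finite non-empty sets is non-empty. By Lemma~\ref{zero} the set $\N\setminus J$ is infinite, so for $n\in J$ we can define $E'_n=F^*E'_{n+1}$ by descending induction. Then $\sigma_n$ comes from $X$, except possibly when $n\notin J$ and $n+1\in J$. These $n$ form a set of density zero.
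\end{proof}

In particular, every truncation $(E_0,\dots,E_n,\sigma_0,\dots,\sigma_{n-1})$ comes from $X$: it is the pullback of $(F^{n*}E'_n,\dots,F^*E'_n,E'_n)$.

\begin{thm}\label{cases}
The stratified bundle $\E$ comes from $X$ in each of the following cases.
\begin{itemize}
\item[(1)] $\E$ is irreducible, and for $n$ large the $E_n$ lie in a closed subset of dimension at most $1$ of the moduli space of stable bundles on $Y$.
\item[(2)] $f$ is obtained from a morphism $Y_0\to X_0$ over $\F_q\subset k$, and $\varphi^*\E\cong\E$, where $\varphi={\rm Fr}_{Y_0}\times{\rm id}_k$.
\end{itemize}
\end{thm}

\begin{proof}
In both cases we show that $I(B)$ is finite.

(1) The framings of a stable bundle form a single $\sG$-orbit, of dimension $r^2-1$. Hence $\dim N\le r^2$ and $\dim B\le r^2-1$. So $B$ contains only finitely many such orbits. If $I(B)$ were infinite, one bundle $E$ in $B$ would be isomorphic to $E_n$ for infinitely many $n$. Then $F^{j*}E\cong E$ for some $j\ge1$, and $I(B)$ would contain all $n\geq n_0$ in a residue class modulo $j$. This contradicts Lemma~\ref{zero}.

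(2) After enlarging $\F_q$, we choose base points and polarizations over it. Write $q=p^a$. Let $\gamma$ be the automorphism of the schemes $X$ and $Y$ induced by the $q$-th power map of $k$. The representation spaces are defined over $\F_q$, and $\gamma^*$ acts on them as their $q$-Frobenius. This is a homeomorphism which commutes with $g$ and with $\Phi$ and preserves the domain of $\Phi$. As $F^a=\varphi\circ\gamma$ on $Y$, we have
$$E_n\cong F^{a*}E_{n+a}\cong\gamma^*E_{n+a}.$$
So $\gamma^*$ preserves $N$, hence $M$, hence $B$. It follows that for $n\ge n_0$ one has $n\in I(B)$ if and only if $n+a\in I(B)$. By Lemma~\ref{zero}, $I(B)$ is empty.
\end{proof}

We collect the statements announced in the introduction.

\begin{thm}\label{main}
Let $f:Y\to X$ be any morphism of smooth connected projective varieties over an algebraically closed field of characteristic $p>0$ which induces an isomorphism of \'etale fundamental groups.
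\begin{itemize}
\item[(i)] The functor $f^*$ on stratified bundles is fully faithful, and its essential image is closed under subquotients and extensions.
\item[(ii)] A stratified bundle on $Y$ with monodromy group $G$ comes from $X$ if and only if the representations of $G$ modulo its radical do. This is always the case if $G^0$ is solvable.
\item[(iii)] If only finitely many simple groups of Lie type in characteristic $p$ are composition factors of finite quotients of $\pi_1(X)$, then $f^*$ is an equivalence.
\item[(iv)] For every stratified bundle $(E_n,\sigma_n)$ on $Y$, one can write all the $E_n$ as pullbacks from $X$ in such a way that the $\sigma_n$ are pullbacks for all $n$ outside a set of density zero.
\end{itemize}
\end{thm}

\begin{proof}
Statement (i) follows from Theorem~\ref{closure}. In (ii), the condition is necessary by (i). It is sufficient by Theorem~\ref{solv} with $H$ the radical of $G$, and for $G^0$ solvable one takes $H=G$. Statements (iii) and (iv) are Theorems~\ref{lie} and~\ref{general}(2).
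\end{proof}

We end with a comment on the remaining case.

\begin{rmk}
Over the complex numbers, a flat bundle is a single point of a representation variety. A stratified bundle is a whole backward orbit of $\Phi$, and Theorem~\ref{general}(1) asks that this orbit eventually avoid $B$. This is a problem of dynamical Mordell--Lang type, and the contraction property \eqref{contract} alone does not solve it. Here is an adaptation of Lech's example \cite{Le}. Consider
$$\Psi(t,u,v)=\Bigl(t^p,\ \bigl(u/t\bigr)^p,\ \bigl(v/(1-t)\bigr)^p\Bigr).$$
It satisfies \eqref{contract}. For $\theta\in k$ transcendental over $\F_p$, the points
$$w_n=\bigl(\theta^{1/p^n},\ \theta^{n/p^n},\ (1-\theta)^{n/p^n}\bigr)$$
satisfy $\Psi(w_{n+1})=w_n$, and $w_n$ lies on the surface $u+v=1$ exactly when $n$ is a power of $p$. We do not know whether $I(B)$ can be infinite for a morphism $f$ satisfying \eqref{hyp}.
\end{rmk}

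\end{document}
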